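\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\muu}{\vec\mu}
\newcommand{\nuu}{\vec\nu}
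\newcommand{\rhoo}{\vec\rho}
\newcommand{\gaa}{\vec\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\kk}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gibbs measures for the Schr\"odinger-wave system]
{A short proof of the phase transition of singular Gibbs measures
for the three-dimensional Schr\"odinger-wave system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H30, 81T08, 35Q55, 35L70}
\keywords{Phase transition; singular Gibbs measure; Yukawa system;
Gaussian concentration.}

\begin{abstract}
We give a short proof of Seong's theorem on the phase transition of the Gibbs
measure for the Schr\"odinger-wave system on $\T^3$. We integrate out the wave
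field exactly. The construction at weak coupling then follows from one
deterministic inequality and Gaussian concentration. The non-construction at
strong coupling follows by comparing the weights of two finite-dimensional
events. No variational formula is used. The argument also shows that at weak
coupling the whole sequence of truncated measures converges to an explicit
limit, and that at strong coupling no subsequence converges even in the space
of distributions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Phase transition for the Yukawa interaction}

The Schr\"odinger-wave system, or Yukawa system, on $\T^3=(\R/2\pi\Z)^3$ couples
a Schr\"odinger field $u$ to a wave field $w$ through the energy
$\frac\ld2\int|u|^2w\,dx$. This energy is unbounded from below. Following
Lebowitz, Rose, and Speer \cite{LRS}, one therefore restricts the conserved mass
of $u$ and considers the formal Gibbs measure
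\begin{equation}\label{formal}
d\rhoo(u,w)=Z^{-1}\exp\Big(-\frac\ld2\int_{\T^3}:\!|u|^2\!:w\,dx-\infty\Big)
\ind_{\{\int_{\T^3}:|u|^2:\,dx\le K\}}\,d\muu(u,w).
\end{equation}
Here $\muu$ is the law of two independent Gaussian free fields, and $-\infty$
stands for a divergent counterterm. The velocity $\partial_tw$ is an independent
white noise and is omitted. Seong \cite{Seong} proved the following result, which
we state precisely in Theorem \ref{THM:main}.

\begin{theorem}[informal version]
Let $K>0$.
\begin{itemize}
\item[\textup{(i)}] \textup{(weak coupling).} For small $\ld\ne0$, the expression
\eqref{formal} defines a probability measure. It is singular with respect to
$\muu$, and absolutely continuous with respect to a random shift of $\muu$.
\item[\textup{(ii)}] \textup{(strong coupling).} For large $|\ld|$, the frequency
truncations of \eqref{formal} have no weakly convergent subsequence.
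\end{itemize}
\end{theorem}

The proof in \cite{Seong} applies the Bou\'e-Dupuis formula, in the manner of
\cite{BG,OOT1,OOT2}, separately to integrability, tightness, singularity, and
absolute continuity. For (ii) it also constructs a tamed measure, a $\s$-finite
Gibbs measure, and a non-Gaussian approximation of the free field. The purpose
of this paper is to give a proof that needs none of these.

Our starting point is that the interaction is linear in $w$. Given $u$, the wave
field is thus a free field shifted by $-\frac\ld2(1-\Delta)^{-1}:\!|u|^2\!:$.
This shift accounts for both the counterterm and the singularity, and what
remains is a measure in $u$ that has a density with respect to the free field.

\subsection{Main results}\label{SUBSEC:main}

As in \cite{Seong}, the fields are real-valued and $dx$ is the normalized
Lebesgue measure. Set $\jb n=(1+|n|^2)^{1/2}$. The free field $\mu$ is the law of
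\[
u=\sum_{n\in\Z^3}\frac{g_n}{\jb n}e^{in\cdot x},
\]
where $g_0$ is a standard real Gaussian and the other $g_n$ are standard complex
Gaussians, all independent except for the relations $g_{-n}=\overline{g_n}$. We
put $\muu=\mu\otimes\mu$.

Let $\Gamma_N\subset\Z^3$ be the ball $\{|n|\le N\}$ or the cube
$\{|n|_\infty\le N\}$; either convention may be used. Let $\pi_N$ be the
projection onto the frequencies in $\Gamma_N$, and write $u_N=\pi_Nu$ and
$\s_N=\sum_{n\in\Gamma_N}\jb n^{-2}\sim N$. The Wick square, the Wick-ordered
mass, and the interaction are
\[
Q_N(u)=\pi_N(u_N^2-\s_N),\qquad M_N(u)=\int_{\T^3}Q_N(u)\,dx,\qquad
\HH_N(u,w)=\frac\ld2\int_{\T^3}Q_N(u)\,w\,dx.
\]
We also set
\[
\kk=\frac{\ld^2}8,\qquad S_N=\E_\mu\|Q_N\|_{H^{-1}}^2,\qquad
R_N(u)=\|Q_N(u)\|_{H^{-1}}^2-S_N.
\]
Both one-sided and two-sided mass cutoffs appear in \cite{Seong}, so we let $J$
be either $(-\infty,K]$ or $[-K,K]$. The truncated Gibbs measure is the
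probability measure
\begin{equation}\label{rhoN}
d\rhoo_N=Z_N^{-1}e^{-\HH_N(u,w)-\kk S_N}\,\ind_J(M_N(u))\,d\muu .
\end{equation}
The constant $\kk S_N$ is the counterterm of \cite{Seong}. Its value affects
$Z_N$ but not $\rhoo_N$.

By Lemma \ref{LEM:conv} below, $Q_N$, $M_N$, and $R_N$ have limits $Q$, $M$, and
$R$ under $\mu$. Two shifted measures enter the theorem. The first is
\begin{equation}\label{gamma}
\gaa=T_\#\muu,\qquad T(u,w)=\Big(u,\ w-\frac\ld2\jb\nb^{-2}Q(u)\Big).
\end{equation}
The second is that of \cite[Proposition 3.12]{Seong}. Let $Y=(Y_S,Y_W)$ be a
Brownian motion on $[0,1]$ with $\Law Y(1)=\muu$, and fix $\eps>0$. Then
\begin{equation}\label{nu}
\nuu=\Law\big(\GG^{(1)}+\GG^{(2)}+\GG^{(5)}\big),
\end{equation}
where $\GG^{(1)}=Y(1)$ and
\[
\GG^{(2)}=-\ld\int_0^1\jb\nb^{-2}\Big(Y_SY_W,\ \frac12:\!Y_S^2\!:\Big)(t)\,dt,
\qquad \GG^{(5)}=\int_0^1\W(Y(t))\,dt .
\]
The products in $\GG^{(2)}$ are the limits of their frequency truncations, and
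the quintic map
$\W(f)=\jb\nb^{-\frac52-\eps}(\jb\nb^{-\frac12-\eps}f)^5$ acts on each component.

Finally, $\vec\A=\A\times\A$ is the Besov-type space of \cite{Seong,OOT2}, with
$\|f\|_\A=\sup_{0<t\le1}t^{3/8}\|e^{t\Delta}f\|_{L^3}$.

\begin{theorem}\label{THM:main}
There are absolute constants $\ld_1\ge\ld_0>0$ with the following properties for
every $K>0$.
\begin{itemize}
\item[\textup{(i)}] \textup{(weak coupling).} Let $0<|\ld|<\ld_0$. Then
$Z_N\to Z\in(0,\infty)$. For every $\eta>0$, the sequence $\{\rhoo_N\}$ is tight
on $\vec\CC^{-\frac12-\eta}(\T^3)$ and converges weakly to the probability
measure
\begin{equation}\label{rho}
d\rhoo=Z^{-1}e^{\kk R(u)}\,\ind_J(M(u))\,d\gaa .
\end{equation}
The measures $\rhoo$ and $\muu$ are mutually singular, and $\rhoo$ is absolutely
continuous with respect to $\nuu$.

\smallskip
\item[\textup{(ii)}] \textup{(strong coupling).} Let $|\ld|>\ld_1$. There are a
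finite set $\Lambda\subset\Z^3$ and a constant $c>0$ such that
\begin{equation}\label{escape}
\lim_{N\to\infty}\rhoo_N\Big(\max_{k\in\Lambda}|\ft w(k)|\le cN\Big)=0.
\end{equation}
In particular, no subsequence of $\{\rhoo_N\}$ converges weakly to a probability
measure on $\vec\A(\T^3)$, or on $\mathcal D'(\T^3)\times\mathcal D'(\T^3)$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.3]{Seong}. The convergence of the whole sequence,
the formula \eqref{rho}, and the divergence \eqref{escape} are by-products of the
proof.

Once $w$ is integrated out, the weight of $u$ is $e^{\kk R_N}\ind_J(M_N)$. For
weak coupling, we show that on $\{M_N\le K\}$ the function $R_N$ grows at most
quadratically in the $H^1$-distance to a set of measure at least $\frac12$. Such
a distance has Gaussian tails, which gives uniform integrability for small $\kk$.

For strong coupling, we force all the $g_n$ with $n\in\Gamma_N\setminus\{0\}$ to
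be close to $\frac12$ and use $g_0$ to adjust the mass. This event has
probability at least $e^{-CN^3}$ and weight at least $e^{c\kk N^3}$. Since
$u_N^2\ge0$, such a large weight is possible only if one of finitely many fixed
nonzero Fourier modes of $u_N^2$, and hence of $w$, has size $N$.

Stochastic calculus is used only for the comparison with $\nuu$, whose
definition involves a Brownian motion.

\subsection{Comments on the literature}

\subsubsection{Relation with the Hartree $\Phi^4_3$-measure}
Completing the square in the wave variable is a classical device for the Zakharov
system; see \cite{LRS,BO94b} for its one-dimensional Gibbs measure. Here it leads
to the focusing Hartree measure with potential $\jb n^{-\beta}$ at the critical
value $\beta=2$. A formal relation between the two models, through the limit of
infinite wave speed, is discussed in \cite{Seong}. Bourgain \cite{BO97}
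constructed the Hartree measure for $\beta>2$. Oh, Okamoto, and Tolomeo
\cite{OOT1} proved the phase transition at $\beta=2$ by the variational method.
Up to the form of the truncation, Proposition \ref{PROP:int} below is their weak
coupling estimate, and we give a different proof of it. L\"u
\cite[Appendix C]{Lu} recently gave a shorter construction for potentials with
summable Fourier coefficients, a class which excludes $\beta=2$.

\subsubsection{Concentration and positivity}
Deducing Gaussian tails from the behavior of a functional under Cameron-Martin
shifts is the principle behind the generalized Fernique theorem of Friz and
Oberhauser \cite{FO}. We implement it with an inequality of Maurey \cite{Maurey}.
The frequency splitting that controls the mass of the shift in Lemma
\ref{LEM:det} comes from \cite[Lemma 3.6]{OOT2} and is also used in
\cite{Seong}. Lemma \ref{LEM:pos} adapts Wiener's argument with the Fej\'er
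kernel; compare the majorant principles in \cite[Chapter 7]{Mont}.

\subsubsection{Shifted measures}
Barashkov and Gubinelli \cite{BG2} wrote the $\Phi^4_3$-density as a Girsanov
exponential times a controlled remainder, and Lemma \ref{LEM:path} follows this
idea. In \cite{BG2,OOT1,OOT2,Seong}, a coercive term such as $\GG^{(5)}$ is added
so that an equation for the drift can be solved globally. We match only the
endpoint of the path, which can be done in a short final time interval and needs
no coercivity. To prove singularity we test against the interaction itself, as in
\cite{OOT2,Seong}.

\subsection{Organization of the paper}
Section \ref{SEC:not} lists the standard tools that we use. Section
\ref{SEC:weak} proves Theorem \ref{THM:main}\,(i), which is the combination of
Propositions \ref{PROP:limit}, \ref{PROP:sing}, and \ref{PROP:ac}. Section
\ref{SEC:strong} proves Theorem \ref{THM:main}\,(ii). From Section
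\ref{SEC:weak} it needs only Lemma \ref{LEM:out}.

\section{Notations and basic lemmas}\label{SEC:not}

Implicit constants never depend on $N$. An arrow over a function space denotes
the product of two copies of it. From now on $0<\eta\le\frac18$, which is no loss
of generality in Theorem \ref{THM:main}.

\subsection{Function spaces}
We write $\CC^s$ for the closure of the smooth functions in
$B^s_{\infty,\infty}(\T^3)$, a separable Banach space, and set
$\X=\vec\CC^{-\frac12-\eta}$. We use the embeddings $W^{s,p}\subset\CC^{s-3/p}$
for $2\le p<\infty$ and $\CC^s\subset W^{s',\infty}$ for $s'<s$. In particular,
$H^{1-\eta}\subset\CC^{-\frac12-\eta}$. We also use Bony's product estimate:
multiplication is bounded from $\CC^a\times H^b$ to $B^a_{2,\infty}$ when
$a<0<a+b$. See \cite[Chapter 2]{BCD}.

\begin{lemma}
We have
\begin{align}
\|f\phi\|_{H^{-1+\eta}}+\|\psi\phi\|_{H^{-1+\eta}}
&\les\big(\|f\|_{\CC^{-\frac12-\eta}}+\|\psi\|_{H^{1-\eta}}\big)
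\|\phi\|_{H^{1-\eta}},\label{prod}\\
\|\phi^2\|_{H^{-1}}&\les\|\phi\|_{L^2}^{3/2}\|\phi\|_{H^1}^{1/2},\label{GN}\\
\big|\|f+\phi\|_{H^s}^2-\|f\|_{H^s}^2\big|
&\le2\|f\|_{H^{s-\eta}}\|\phi\|_{H^{s+\eta}}+\|\phi\|_{H^s}^2,
\qquad s\in\R.\label{square}
\end{align}
\end{lemma}

\begin{proof}
The facts above and $B^{-\frac12-\eta}_{2,\infty}\subset H^{-1+\eta}$ give
\eqref{prod}. Since $H^1\subset L^6$, duality and H\"older's inequality give
$\|\phi^2\|_{H^{-1}}\les\|\phi\|_{L^{12/5}}^2\le
\|\phi\|_{L^2}^{3/2}\|\phi\|_{L^6}^{1/2}$, and \eqref{GN} follows. For
\eqref{square}, expand the square.
\end{proof}

\subsection{On discrete convolutions}
For $N\in\N\cup\{\infty\}$, with $\Gamma_\infty=\Z^3$, define
\[
s_N(k)=\ind_{\Gamma_N}(k)\sum_{\substack{n+m=k\\ n,m\in\Gamma_N}}
\frac1{\jb n^2\jb m^2}.
\]

\begin{lemma}\label{LEM:sum}
We have $s_\infty(k)\sim\jb k^{-1}$ and
$0\le s_\infty(k)-s_N(k)\les(N+\jb k)^{-1}$.
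\end{lemma}

\begin{proof}
The terms with $|m|\le\jb k$ give $s_\infty(k)\ges\jb k^{-1}$. For the upper
bounds we may assume $|n|\ge|m|$, so that $\jb n\ge\jb k/2$. In each term of
$s_\infty-s_N$, one of $n,m,k$ lies outside $\Gamma_N$, so also $\jb n\ge N/2$.
Both bounds now follow from $\sum_m\jb m^{-2}\max(\jb m,r)^{-2}\les r^{-1}$.
\end{proof}

\subsection{Tools from stochastic analysis}
Let $V_N$ be the space of real trigonometric polynomials with frequencies in
$\Gamma_N$, equipped with the $H^1$ inner product. Under $\mu$, the field $u_N$
is a standard Gaussian vector in $V_N$.

\begin{lemma}\label{LEM:gauss}
Let $g$ be a standard Gaussian vector in $\R^d$.
\begin{itemize}
\item[\textup{(i)}] If $F$ is a polynomial of degree at most $2$ and $p\ge2$,
then $\|F(g)\|_{L^p}\le(p-1)\|F(g)\|_{L^2}$.
\item[\textup{(ii)}] If $F$ is a polynomial, then $\Var F(g)\le\E|\nb F(g)|^2$.
\item[\textup{(iii)}] If $G\subset\R^d$ is closed, then
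$\E\exp\big(\frac14\dist(g,G)^2\big)\le\PP(g\in G)^{-1}$.
\end{itemize}
\end{lemma}

Parts (i) and (ii) are the Wiener chaos estimate and the Gaussian Poincar\'e
inequality; see \cite{Bog}. Part (iii) is from \cite{Maurey}. It is the
Pr\'ekopa-Leindler inequality $\int f_1\int f_2\le(\int f_3)^2$ for
\[
f_3(x)=e^{-|x|^2/2},\qquad f_1=e^{\dist(\cdot,G)^2/4}f_3,\qquad f_2=\ind_Gf_3.
\]
The hypothesis $f_1(x)f_2(y)\le f_3(\frac{x+y}2)^2$ holds by the parallelogram
law.

The next lemma is needed only in Subsection \ref{SUBSEC:ac}. We realize $Y$ as
the canonical process on $\Omega=C([0,1];\X)$ under its law $\PP$. A \emph{drift}
is a progressively measurable process $\beta$ with paths in
$L^2([0,1];\vec H^1)$. For a drift $\beta$, put
\[
\EE(\beta)=\exp\Big(\int_0^1\jb{\beta,dY}_{\vec H^1}
-\frac12\int_0^1\|\beta\|_{\vec H^1}^2dt\Big).
\]

\begin{lemma}\label{LEM:Gir}
For every drift $\beta$ and every measurable $F:\Omega\to[0,\infty)$,
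\[
\E\Big[F\Big(Y-\int_0^\cdot\beta\,dt\Big)\EE(\beta)\Big]\le\E F(Y).
\]
\end{lemma}

\begin{proof}
Set $\beta$ to zero once $\int_0^t\|\beta\|_{\vec H^1}^2$ reaches $j$. For the
stopped drift, equality holds by Girsanov's theorem \cite[Theorem 10.14]{DZ}.
Restrict the left side to $\{\int_0^1\|\beta\|_{\vec H^1}^2dt<j\}$ and let
$j\to\infty$.
\end{proof}

\section{Construction of the Gibbs measure for weak coupling}\label{SEC:weak}

\subsection{Integrating out the wave field}
Define $T_N$ and $\gaa_N=(T_N)_\#\muu$ as in \eqref{gamma}, with $Q_N$ in place
of $Q$.

\begin{lemma}\label{LEM:out}
For every $\ld$, we have
\begin{equation}\label{out}
d\rhoo_N=Z_N^{-1}\Psi_N(u)\,d\gaa_N,\qquad
\Psi_N=e^{\kk R_N}\ind_J(M_N),\qquad Z_N=\E_\mu\Psi_N .
\end{equation}
Thus, under $\rhoo_N$, the field $u$ has law $Z_N^{-1}\Psi_N\,d\mu$, and
$w+\frac\ld2\jb\nb^{-2}Q_N(u)$ has law $\mu$.
\end{lemma}

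\begin{proof}
Fix $u$ and let $\xi=-\frac\ld2\jb\nb^{-2}Q_N(u)\in V_N$. The translate of $\mu$
by $\xi$ has density
\begin{equation}\label{CM}
\exp\Big(\jb{\xi,w}_{H^1}-\frac12\|\xi\|_{H^1}^2\Big)
=\exp\big(-\HH_N(u,w)-\kk\|Q_N(u)\|_{H^{-1}}^2\big)
\end{equation}
with respect to $\mu$. Hence \eqref{CM} equals $d\gaa_N/d\muu$. Now compare with
\eqref{rhoN}.
\end{proof}

\subsection{Convergence of the renormalized quantities}
Along with $Q_N$ and $R_N$, we treat $P_N=\pi_N(u_Nw_N)$ and
$\wt R_N=\|P_N\|_{H^{-1}}^2-\E\|P_N\|_{H^{-1}}^2$, which appear in Subsection
\ref{SUBSEC:ac}. In this subsection, expectations are taken under $\muu$.

\begin{lemma}\label{LEM:conv}
Let $1\le p<\infty$.
\begin{itemize}
\item[\textup{(i)}] We have $u_N\to u$ in $L^p(\muu;\CC^{-\frac12-\eta})$. The
sequences $Q_N$ and $P_N$ converge in $L^p(\muu;H^{-1-\eta})$. In particular,
$M_N$ converges in $L^p(\muu)$.
\item[\textup{(ii)}] We have $S_N=2\E\|P_N\|_{H^{-1}}^2\to\infty$ and
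$\E\|\pi_NQ-Q_N\|_{H^{-1}}^2\les1$.
\item[\textup{(iii)}] The sequences $R_N$ and $\wt R_N$ converge in $L^2(\muu)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $p\ge6/\eta$. Since $u-u_N$ is Gaussian and stationary,
\[
\E\|u-u_N\|_{\CC^{-\frac12-\eta}}^p\les\E\|u-u_N\|_{W^{-\frac12-\frac\eta2,p}}^p
\sim\Big(\sum_{n\notin\Gamma_N}\jb n^{-3-\eta}\Big)^{p/2}\longrightarrow0.
\]
For $N\le N'$, Wick's theorem gives
$\E[\ft Q_N(k)\overline{\ft Q_{N'}(k)}]=2s_N(k)$. Therefore
\[
\E|\ft Q_N(k)|^2=2s_N(k),\qquad
\E|\ft Q_{N'}(k)-\ft Q_N(k)|^2=2\big(s_{N'}(k)-s_N(k)\big)\les(N+\jb k)^{-1},
\]
by Lemma \ref{LEM:sum}. The same formulas hold for $P_N$ without the factor $2$.
Summing against $\jb k^{-2-2\eta}$ gives convergence in $L^2(\muu;H^{-1-\eta})$.
Minkowski's inequality and Lemma \ref{LEM:gauss}\,(i) upgrade this to $L^p$,
which proves (i). Summing against $\jb k^{-2}$ over $\Gamma_N$ proves (ii),
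because $\sum_k\jb k^{-3}=\infty$ and $N^{-1}\s_N\les1$.

For (iii), note that the derivative of $R_N$ in the direction $\ta$ is
$\int\ta R_N'\,dx$, where
\[
R_N'=4\pi_N\big(u_N\,\jb\nb^{-2}Q_N\big).
\]
By (i), \eqref{prod}, and H\"older's inequality, $u_N\jb\nb^{-2}Q_N$ converges in
$L^2(\muu;H^{-1})$, and hence so does $R_N'$. Since each $R_N$ has mean zero,
Lemma \ref{LEM:gauss}\,(ii) on $V_{N'}$ gives
\[
\E|R_{N'}-R_N|^2\le\E\|R_{N'}'-R_N'\|_{H^{-1}}^2\longrightarrow0
\qquad\text{as }N'\ge N\to\infty.
\]
The same argument applies to $\wt R_N$, whose derivative is
$2\pi_N(w_N\jb\nb^{-2}P_N,\,u_N\jb\nb^{-2}P_N)$.
\end{proof}

\subsection{Uniform exponential integrability and convergence}
The following estimate is the only source of the restriction to small $\ld$.

\begin{proposition}\label{PROP:int}
There is an absolute constant $\kk_0>0$ such that, for all $N$ and all $K>0$,
\[
\E_\mu\big[e^{\kk_0R_N}\ind_{\{M_N\le K\}}\big]\le2e^{(1+K^3)/4}.
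\]
\end{proposition}

For $A\ge1$, let $G_N(A)$ be the closed set of all $y\in V_N$ satisfying
\begin{equation}\label{good}
|R_N(y)|+\|Q_N(y)\|_{H^{-9/8}}+\|y\|_{\CC^{-5/8}}
+\sup_{L}L^{-1}\|\pi_Ly\|_{L^2}^2\le A.
\end{equation}
In this subsection $L$ and $L'$ range over $1,2,4,\dots$. We first state a
deterministic lemma, and prove it at the end of the subsection.

\begin{lemma}\label{LEM:det}
If $y\in G_N(A)$, $\ta\in V_N$, and $M_N(y+\ta)\le K$, then
\[
R_N(y+\ta)\le C_A\big(1+K^3+\|\ta\|_{H^1}^2\big),
\]
where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:int}]
Since $\|\pi_Lu_N\|_{L^2}^2\le\|u_L\|_{L^2}^2=\s_L+M_L(u)$, we have
\[
\sup_LL^{-1}\|\pi_Lu_N\|_{L^2}^2\les1+\sum_LL^{-1}|M_L(u)|.
\]
By Lemma \ref{LEM:conv} with $\eta=\frac18$, the left side of \eqref{good} at
$y=u_N$ therefore has bounded expectation. By Markov's inequality, there is an
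absolute constant $A$ such that $\mu(u_N\in G_N(A))\ge\frac12$ for all $N$.

Apply Lemma \ref{LEM:det} with $y$ a point of $G_N(A)$ nearest to $u_N$. With
$\kk_0=(4C_A)^{-1}$, we get
\[
\kk_0R_N(u)\le\frac{1+K^3}4+\frac14\dist_{H^1}\big(u_N,G_N(A)\big)^2
\qquad\text{on }\{M_N\le K\}.
\]
Lemma \ref{LEM:gauss}\,(iii) finishes the proof.
\end{proof}

\begin{proposition}\label{PROP:limit}
Let $0<|\ld|<\ld_0:=\sqrt{8\kk_0}$ and $K>0$. Then $Z_N\to Z\in(0,\infty)$, and
$\{\rhoo_N\}$ is tight on $\X$ and converges weakly to the measure \eqref{rho}.
\end{proposition}

\begin{proof}
Write $M=g_0^2+M'$, where $M'$ is independent of $g_0$ and has mean $-1$. The
variable $g_0^2$ has a positive density on $(0,\infty)$, and $M'<0$ with positive
probability. Hence $M$ has no atoms and $\mu(|M|\le K)>0$.

It follows from Lemma \ref{LEM:conv} that $\Psi_N\to\Psi:=e^{\kk R}\ind_J(M)$ in
probability. By Proposition \ref{PROP:int}, $\Psi_N$ is bounded in
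$L^{\kk_0/\kk}(\mu)$, and $\kk_0/\kk>1$. So $\Psi_N\to\Psi$ in $L^1(\mu)$, and
$Z_N\to Z=\E_\mu\Psi\in(0,\infty)$.

Lemma \ref{LEM:conv} and $H^{1-\eta}\subset\CC^{-\frac12-\eta}$ also give
$T_N\to T$ in $\X$, in $\muu$-probability. For bounded continuous $F:\X\to\R$,
we conclude from \eqref{out} that
\[
\int F\,d\rhoo_N=Z_N^{-1}\E_{\muu}\big[\Psi_N\cdot F\circ T_N\big]
\longrightarrow Z^{-1}\E_{\muu}\big[\Psi\cdot F\circ T\big]=\int F\,d\rhoo .
\]
A weakly convergent sequence of probability measures on a Polish space is tight.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:det}]
Implicit constants here depend only on $A$. Put $r=1+K^{3/2}+\|\ta\|_{H^1}$. We
must show that $R_N(y+\ta)\les r^2$.

We first bound the mass of $\ta$. Choose $L$ with $r^{2/3}\le L<2r^{2/3}$. By
\eqref{good},
\[
\|\pi_Ly\|_{L^2}^2\les L,\qquad
\|y-\pi_Ly\|_{H^{-1}}^2\le\sum_{L'\ge L}(L')^{-2}\|\pi_{2L'}y\|_{L^2}^2
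\les L^{-1}.
\]
Also $|M_N(y)|\le\|Q_N(y)\|_{H^{-9/8}}\le A$. Therefore
\begin{align*}
\|\ta\|_{L^2}^2&=M_N(y+\ta)-M_N(y)-2\int_{\T^3}y\ta\,dx\\
&\les K+1+L^{1/2}\|\ta\|_{L^2}+L^{-1/2}\|\ta\|_{H^1}
\les r^{2/3}+r^{1/3}\|\ta\|_{L^2}.
\end{align*}
Thus $\|\ta\|_{L^2}\les r^{1/3}$, and \eqref{GN} gives
$\|\ta^2\|_{H^{-1}}\les r$.

Next, \eqref{prod} gives $\|y\ta\|_{H^{-7/8}}\les r$ and
$\|\ta^2\|_{H^{-7/8}}\les r^2$. So the increment
\[
\phi=Q_N(y+\ta)-Q_N(y)=\pi_N(2y\ta+\ta^2)
\]
satisfies $\|\phi\|_{H^{-1}}\les r$ and $\|\phi\|_{H^{-7/8}}\les r^2$. By
\eqref{square},
\[
R_N(y+\ta)\le R_N(y)+2\|Q_N(y)\|_{H^{-9/8}}\|\phi\|_{H^{-7/8}}
+\|\phi\|_{H^{-1}}^2\les r^2.\qedhere
\]
\end{proof}

\subsection{Singularity with respect to the Gaussian free field}
Since $\rhoo\ll\gaa$, it suffices to prove the two remaining assertions of
Theorem \ref{THM:main}\,(i) for $\gaa$. The mass cutoff and the size of $\ld$
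play no further role in this section.

\begin{proposition}\label{PROP:sing}
For every $\ld\ne0$, the measures $\gaa$ and $\muu$ are mutually singular.
\end{proposition}

\begin{proof}
Let $\ell_N(u,w)=S_N^{-1}\int Q_N(u)w\,dx$. Then
$\E_{\muu}\ell_N^2=S_N^{-1}\to0$. On the other hand,
\[
\ell_N\circ T=\ell_N-\frac\ld2-\frac\ld{2S_N}
\Big(R_N+\jb{Q_N,\pi_NQ-Q_N}_{H^{-1}}\Big).
\]
By Lemma \ref{LEM:conv}, the expression in parentheses is $O(1+S_N^{1/2})$ in
$L^1(\mu)$. Hence $\ell_N\to0$ in $\muu$-probability, while $\ell_N\to-\ld/2$ in
$\gaa$-probability. Along a subsequence both limits hold almost surely, so the
two measures are carried by disjoint sets.
\end{proof}

\subsection{Absolute continuity with respect to the shifted measure}
\label{SUBSEC:ac}

\begin{proposition}\label{PROP:ac}
For every $\ld$ and every $\eps>0$, we have $\gaa\ll\nuu$.
\end{proposition}

In this subsection we fix $\eta<\eps$, and constants may depend on $\ld$, $\eps$,
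and $\eta$. The operator $\jb\nb^{-\frac12-\eps}$ maps $\CC^{-\frac12-\eta}$ to
$L^\infty$. Hence $\W:\X\to\vec H^1$ is the restriction to the diagonal of a
bounded $5$-linear map. We use no other property of $\W$.

For $x=(u,w)\in\X$ and $y\in\Omega$, set
\begin{align*}
b_N(t,x)&=-\ld\jb\nb^{-2}\pi_N\Big(u_Nw_N,\ \frac12(u_N^2-t\s_N)\Big),\\
\Phi_N(y)&=y(1)+\int_0^1\big[b_N(t,y(t))+\W(y(t))\big]\,dt .
\end{align*}
By Brownian scaling, for each $t$ and jointly in $N$,
\begin{equation}\label{scale}
b_N(t,Y(t))\quad\text{has the law of}\quad
-t\ld\jb\nb^{-2}\big(P_N,\tfrac12Q_N\big)\quad\text{under }\muu .
\end{equation}
By Lemma \ref{LEM:conv}, $\int_0^1b_N(t,Y(t))\,dt$ thus converges in
$L^2(\PP;\vec H^{1-\eta})$. Its limit is $\GG^{(2)}$. So
$\nuu_N:=\Law\Phi_N(Y)$ converges weakly to $\nuu$ on $\X$. Likewise
$\gaa_N\to\gaa$, since $T_N\to T$ in probability. From \eqref{prod} we also have
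\begin{equation}\label{bshift}
\|b_N(t,x+\phi)-b_N(t,x)\|_{\vec H^{1+\eta}}
\les\big(\|\pi_Nx\|_\X+\|\phi\|_{\vec H^{1-\eta}}\big)\|\phi\|_{\vec H^{1-\eta}}.
\end{equation}

We define the following functionals of the path $Y$:
\begin{align*}
\beta_N(t)&=b_N(t,Y(t)),\qquad I_N(t)=\int_0^t\beta_N(s)\,ds,\\
U_N(t)&=1+\|Y(t)\|_\X+\|\pi_NY(t)\|_\X+\|I_N(t)\|_{\vec H^{1-\eta}},\\
D_N&=\frac12\int_0^1\|\beta_N(t)\|_{\vec H^1}^2dt-\kk\|Q_N(Y_S(1))\|_{H^{-1}}^2 .
\end{align*}
For $L\ge1$, let $\Omega_{N,L}=\{D_N\le L,\ \|U_N^5\|_{L^2([0,1])}\le L\}$. The
proposition follows from two lemmas, whose proofs come after it.

\begin{lemma}\label{LEM:path}
The formula $d\Q_N=e^{D_N}\EE(\beta_N)\,d\PP$ defines a probability measure under
which $Y(1)$ has law $\gaa_N$. Moreover, $\Q_N(\Omega_{N,L}^c)\le C/L$, with $C$
independent of $N$ and $L$.
\end{lemma}

\begin{lemma}\label{LEM:steer}
For all $N$ and $L$ there is a drift $h$ such that, on $\Omega_{N,L}$,
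\[
\Phi_N\Big(Y-\int_0^\cdot(\beta_N+h)\,dt\Big)=Y(1)
\qquad\text{and}\qquad\int_0^1\|h\|_{\vec H^1}^2dt\le C_L,
\]
where $C_L$ is independent of $N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:ac}]
Let $B\subset\X$ be a Borel set. By Lemmas \ref{LEM:steer} and \ref{LEM:Gir},
\[
\E\big[\ind_{\Omega_{N,L}}\ind_B(Y(1))\,\EE(\beta_N+h)\big]\le\nuu_N(B),
\qquad\E\,\EE(\beta_N-h)\le1.
\]
The definition of $\EE$ gives
\[
\EE(\beta_N)^2=\EE(\beta_N+h)\,\EE(\beta_N-h)\,
\exp\Big(\int_0^1\|h\|_{\vec H^1}^2dt\Big).
\]
Hence, by Lemma \ref{LEM:path} and the Cauchy-Schwarz inequality,
\begin{equation}\label{unifac}
\gaa_N(B)\le\frac CL+e^L\,\E\big[\ind_{\Omega_{N,L}}\ind_B(Y(1))\,\EE(\beta_N)\big]
\le\frac CL+e^{L+C_L/2}\,\nuu_N(B)^{1/2}.
\end{equation}
Now let $B$ be closed with $\nuu(B)=0$, and let $B^\delta$ be its open
$\delta$-neighborhood. Apply \eqref{unifac} to $B^\delta$ and let $N\to\infty$.
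The portmanteau theorem gives
\[
\gaa(B)\le\frac CL+e^{L+C_L/2}\,\nuu\big(\overline{B^\delta}\big)^{1/2}.
\]
Letting $\delta\to0$ and then $L\to\infty$, we get $\gaa(B)=0$. By inner
regularity, the same holds for every Borel $\nuu$-null set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:path}]
Apply It\^o's formula to
$\frac\ld2\int\big((\pi_NY_S)^2-t\s_N\big)\pi_NY_W\,dx$. The second-order term
cancels the time derivative, so
\[
-\HH_N(Y(1))=\int_0^1\jb{\beta_N,dY}_{\vec H^1}.
\]
Thus $e^{D_N}\EE(\beta_N)$ is the density \eqref{CM} evaluated at $Y(1)$. By the
Cameron-Martin formula for $Y_W$, with $Y_S$ fixed, $\Q_N$ is the law under $\PP$
of the path
\[
X(t)=Y(t)+t\xi_N,\qquad\xi_N=\Big(0,\,-\frac\ld2\jb\nb^{-2}Q_N(Y_S(1))\Big).
\]
This proves the first claim, as $X(1)=T_N(Y(1))$.

For the second claim we evaluate $U_N$ and $D_N$ on the path $X$. Let
\[
m(t)=1+\|Y(t)\|_\X+\|\pi_NY(t)\|_\X+\|b_N(t,Y(t))\|_{\vec H^{1-\eta}}
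+\|\xi_N\|_{\vec H^{1-\eta}} .
\]
By Lemma \ref{LEM:conv} and scaling, every moment of $m(t)$ is bounded uniformly
in $t$ and $N$. By \eqref{bshift},
$\|b_N(t,X(t))-b_N(t,Y(t))\|_{\vec H^{1+\eta}}\les m(t)^2$. Using \eqref{square}
with $s=1$, and $X_S=Y_S$, we obtain
\[
U_N[X](t)\les m(t)+\int_0^1m(s)^2ds,\qquad
\big|D_N[X]-D_N[Y]\big|\les\int_0^1m(t)^4dt .
\]
Finally,
\[
D_N[Y]=\int_0^1\Big(\frac12\|b_N(t,Y(t))\|_{\vec H^1}^2-3t^2\kk S_N\Big)dt
-\kk R_N(Y_S(1)).
\]
By \eqref{scale} and Lemma \ref{LEM:conv}\,(ii), the integrand has the law of
$t^2\kk(4\wt R_N+R_N)$. So $\E|D_N[Y]|\les1$ by Lemma \ref{LEM:conv}\,(iii).
Altogether, $\E_{\Q_N}\big[|D_N|+\|U_N^5\|_{L^2([0,1])}\big]\les1$, and Markov's
inequality applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:steer}]
For $\ta\in\vec H^1$, put
\[
F(t,\ta)=b_N\big(t,Y(t)-I_N(t)-\ta\big)-b_N(t,Y(t))+\W\big(Y(t)-I_N(t)-\ta\big).
\]
With $\Theta(t)=\int_0^th\,ds$, the required identity reads
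\begin{equation}\label{endpoint}
\Theta(1)=\int_0^1F(t,\Theta(t))\,dt .
\end{equation}
By \eqref{bshift} and the bound on $\W$, there is a constant $C_*$ independent of
$N$ such that
\begin{equation}\label{Fbound}
\|F(t,\ta)\|_{\vec H^1}\le C_*U_N(t)^5\big(1+\|\ta\|_{\vec H^1}\big)^5 .
\end{equation}

We keep $\Theta=0$ until shortly before time $1$. Let $r=C_*L$ and
$\tau=(1+2r)^{-10}$. Let $\chi(t)=\tau^{-1}(t-1+\tau)_+$, which vanishes on
$[0,1-\tau]$ and equals $1$ at $t=1$. Let $\Pi$ be the nearest-point projection
onto the closed ball of radius $2r$ about $0$ in $\vec H^1$. Consider the
equation
\[
\dot z(t)=F\big(t,\chi(t)\Pi z(t)\big),\qquad z(0)=0.
\]
For each path $Y$, the map $F$ is continuous, and it is Lipschitz in $\ta$ on
bounded sets, uniformly in $t$. The right side is therefore globally Lipschitz in
$z$, and Picard iteration gives an adapted solution $z\in C^1([0,1];\vec H^1)$.
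Set $\Theta=\chi z$ and $h=\dot\Theta$. Then $h$ is a drift.

On $\Omega_{N,L}$, we apply \eqref{Fbound} and the Cauchy-Schwarz inequality on
$[0,1-\tau]$ and on $[1-\tau,1]$ to get
\[
\sup_{0\le t\le1}\|z(t)\|_{\vec H^1}\le r+\tau^{1/2}(1+2r)^5r=2r.
\]
So $\Pi z=z$ on this event, and \eqref{endpoint} holds because $\chi(1)=1$.
Moreover, $h=\dot\chi z+\chi\dot z$ satisfies
$\|h\|_{L^2([0,1];\vec H^1)}\le2r\tau^{-1/2}+r(1+2r)^5$ there.
\end{proof}

\begin{remark}\rm
The proof applies equally to $\W=0$. Hence $\rhoo$ is also absolutely continuous
with respect to $\Law(\GG^{(1)}+\GG^{(2)})$.
\end{remark}

\section{Non-construction of the Gibbs measure for strong coupling}
\label{SEC:strong}

\subsection{Non-convergence of the truncated Gibbs measures}
By Lemma \ref{LEM:out}, the law of $u$ under $\rhoo_N$ is proportional to
\begin{equation}\label{weight}
\exp\big(\kk\|Q_N\|_{H^{-1}}^2\big)\,\ind_J(M_N)\,d\mu .
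\end{equation}
We use two lemmas, proved in the next subsection. The first exhibits a set of
large weight. The second bounds the weight in terms of a few low frequencies. All
implicit constants in this section are absolute.

\begin{lemma}\label{LEM:low}
There are absolute constants $c_1,C_1>0$ such that, for all $N\ge2$ and $K>0$,
\[
\mu\big(|M_N|\le K,\ \|Q_N\|_{H^{-1}}^2\ge c_1N^3\big)\ge\min(K,1)\,e^{-C_1N^3}.
\]
\end{lemma}

\begin{lemma}\label{LEM:pos}
For every nonnegative $f\in L^1(\T^3)$ and all $N,L\in\N$,
\[
\|\pi_Nf\|_{H^{-1}}^2\les\big(1+NL^{-3}\big)\sum_{|k|_\infty<L}|\ft f(k)|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{THM:main}\,\textup{(ii)}]
For an integer $L\ge2$, let $\Lambda=\{k\in\Z^3:0<|k|_\infty<L\}$ and
\[
B_N=\Big\{M_N\le K,\ \max_{k\in\Lambda}|\ft Q_N(k)|\le L^{-3/2}N\Big\}.
\]
Let $N\ge\max(K,2L)$ and $f=u_N^2$, so that $Q_N=\pi_Nf-\s_N$ and
$\ft f=\ft Q_N$ on $\Lambda$. On $B_N$ we have $0\le\ft f(0)=\s_N+M_N\les N$, and
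hence $\sum_{|k|_\infty<L}|\ft f(k)|^2\les N^2$. By Lemma \ref{LEM:pos},
\[
\|Q_N\|_{H^{-1}}^2\le C_2\big(N^2+L^{-3}N^3\big)\qquad\text{on }B_N,
\]
with $C_2$ absolute. Fix $L$ so that $C_2L^{-3}\le c_1/4$. For large $N$, the
right side is then at most $c_1N^3/2$. From \eqref{weight} and Lemma
\ref{LEM:low},
\[
\rhoo_N(B_N)\le\frac{e^{\kk c_1N^3/2}}{\min(K,1)\,e^{(\kk c_1-C_1)N^3}}.
\]
This tends to zero when $\kk>2C_1/c_1$, and so whenever
$|\ld|>\ld_1:=\max\big(\ld_0,4\sqrt{C_1/c_1}\big)$.

Since $M_N\le K$ holds $\rhoo_N$-almost surely, we have
$\max_{k\in\Lambda}|\ft Q_N(k)|>L^{-3/2}N$ with probability tending to one. By
Lemma \ref{LEM:out}, the variables $\ft w(k)+\frac\ld2\jb k^{-2}\ft Q_N(k)$ have
Gaussian laws that do not depend on $N$. As $\jb k^2\le3L^2$ on $\Lambda$, this
proves \eqref{escape} with $c=|\ld|L^{-7/2}/12$.

The function $(u,w)\mapsto\max_{k\in\Lambda}|\ft w(k)|$ is continuous on
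$\mathcal D'\times\mathcal D'$. It is also continuous on $\vec\A$, because
$|\ft w(k)|\le e^{|k|^2}\|e^{\Delta}w\|_{L^3}\le e^{|k|^2}\|w\|_\A$. If a
subsequence of $\{\rhoo_N\}$ converged weakly to a probability measure on either
space, the laws of this function along the subsequence would be tight on $\R$.
This contradicts \eqref{escape}.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{LEM:low}]
We may assume $K\le1$. Consider the event
\[
\Big\{\big|g_n-\tfrac12\big|\le\tfrac18\ \text{ for all }
n\in\Gamma_N\setminus\{0\}\Big\}\cap\big\{g_0\ge0,\ 0\le M_N\le K\big\}.
\]
The first set imposes $O(N^3)$ independent conditions, one for each pair $\pm n$,
all of the same positive probability. So it has probability at least $e^{-CN^3}$.
On this set,
\[
M_N=g_0^2-a,\qquad
a=\s_N-\sum_{n\in\Gamma_N\setminus\{0\}}\frac{|g_n|^2}{\jb n^2}\in[0,\s_N].
\]
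The second set then requires $g_0\in[\sqrt a,\sqrt{a+K}]$. This interval lies in
$[0,\sqrt{\s_N+1}]$ and has length at least $K/(2\sqrt{\s_N+1})$. Its Gaussian
measure is therefore at least $Ke^{-CN}$. Since $g_0$ is independent of the other
$g_n$, the whole event has probability at least $Ke^{-C_1N^3}$.

On this event, $\Re(g_ng_m)\ge0$ for all $n,m\in\Gamma_N$, and
$\Re(g_ng_m)\ge\frac14-\frac18-\frac1{64}>\frac1{10}$ if $n,m\ne0$. Let
$0<|k|\le N/2$. Keeping only the terms with $|n|\le N/2$ and $n\ne0,k$, we find
\[
\Re\ft Q_N(k)=\sum_{\substack{n+m=k\\ n,m\in\Gamma_N}}
\frac{\Re(g_ng_m)}{\jb n\jb m}\ges N^3\cdot N^{-2}=N.
\]
Hence $\|Q_N\|_{H^{-1}}^2\ges N^2\sum_{0<|k|\le N/2}\jb k^{-2}\ges N^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:pos}]
Let $F_L\ge0$ be the Fej\'er kernel, with
$\ft F_L(k)=\prod_{j=1}^3(1-|k_j|/L)_+$. For $a\in\Z^3$,
\[
\sum_k\ft F_L(k-a)|\ft f(k)|^2
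=\iint e^{ia\cdot(x-y)}F_L(x-y)f(x)f(y)\,dx\,dy .
\]
Since $F_L$ and $f$ are nonnegative, this quantity is largest at $a=0$. It is
therefore at most $\Sigma:=\sum_{|k|_\infty<L}|\ft f(k)|^2$.

The functions $\ft F_L(\,\cdot-L\ell)$, $\ell\in\Z^3$, form a partition of unity
on $\Z^3$. If $|\ell|_\infty\ge2$, $k\in\Gamma_N$, and $\ft F_L(k-L\ell)\ne0$,
then $L|\ell|_\infty/2\le|k|_\infty\le N$. Consequently,
\begin{align*}
\|\pi_Nf\|_{H^{-1}}^2
&=\sum_{\ell\in\Z^3}\sum_{k\in\Gamma_N}\frac{\ft F_L(k-L\ell)}{\jb k^2}|\ft f(k)|^2\\
&\le\Big(27+\sum_{2\le|\ell|_\infty\le2N/L}\frac4{L^2|\ell|_\infty^2}\Big)\Sigma
\les\big(1+NL^{-3}\big)\Sigma .\qedhere
\end{align*}
\end{proof}

\end{document}
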